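\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\def\om{\omega}
\def\tom{\tilde\omega}
\def\w{\wedge}
\def\R{\mathbb{R}}
\def\CP{\mathbb{CP}}
\def\J{\mathcal{J}}
\def\la{\langle}
\def\ra{\rangle}
\def\vp{\varphi}

\begin{document}

\title{\bf Witten Deformation and the Topological Invariance of Duistermaat--Heckman Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Duistermaat--Heckman measure of a closed K\"ahler manifold is a topological invariant of the moment map and the K\"ahler class. A continuous map between two such manifolds of equal dimension that intertwines the moment maps and the K\"ahler classes identifies the two measures, up to its degree. The map need not be equivariant or preserve volume. When the Hamiltonian is a Morse function, the measure is determined by the cone Morse complex of Clausen, Tang and Tseng, together with the critical values and the Poincar\'e pairing. If the critical values are distinct, so is the equivariant cohomology ring. We also obtain sharp Morse-type inequalities for the mean of the Hamiltonian in a primitive harmonic form. The proofs rest on a convexity property of the Witten deformation that holds for every value of the deformation parameter.
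\end{abstract}

\tableofcontents

\section{Introduction}

The Morse complex of a function $f$ on a closed manifold $M$ computes the cohomology of $M$. When $M$ has a symplectic form $\om$, Clausen, Tang and Tseng \cite{CTT} enlarge this complex by means of the degree two operator $c(\om)$, whose entries are the integrals of $\om$ over the two-dimensional spaces of gradient flow lines. The resulting \emph{cone Morse complex} computes the primitive cohomology of Tsai, Tseng and Yau \cite{TTY}. They prove this by the Witten deformation \cite{Witten} at large values of the parameter (see also \cite{Zhuang}), and they propose extending the theory to Hamiltonian group actions and their quotients.

We study here the case where $f$ generates a symmetry of a K\"ahler manifold. Throughout, $(M,\om,J)$ is a closed connected K\"ahler manifold of complex dimension $n$, and cohomology has real coefficients. A real function $f$ is a \emph{Killing potential} if $X=J\nabla f$ is a Killing field. Every component of the moment map of an action by holomorphic isometries is of this kind. We write
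\[
dv=\frac{\om^n}{\int_M\om^n}\,,\qquad \nu_f=f_*\,dv\,,\qquad Z(t)=\int_M e^{tf}\,dv\,.
\]
Thus $\nu_f$ is the Duistermaat--Heckman measure, normalized to have mass one, and $Z$ is its Laplace transform. If $f$ is a Morse function, then near a critical point $f=f(p)+\frac12\sum\lambda_j(p)|z_j|^2+\cdots$ in unitary coordinates, and by \cite{DH},
\begin{align}\label{DHformula}
\int_M e^{tf}\,\frac{\om^n}{n!}=\Big(-\frac{2\pi}{t}\Big)^{n}\sum_{p\in Crit(f)}\frac{e^{tf(p)}}{\lambda_1(p)\cdots\lambda_n(p)}\,.
\end{align}

The sizes of the weights $\lambda_j(p)$ are invisible to local Morse theory, since any two critical points of the same index and value are smoothly equivalent. Other descriptions also use more than the topology of $f$. Goldin and Tolman \cite{GT} recover equivariant cohomology from data attached to critical points whose indices differ by two. Their data are the values of the canonical classes of \cite{MT}, which are defined through the action. Knutson's formula for $\nu_f$ \cite{Knutson} uses the closures of the Bia{\l}ynicki-Birula cells as algebraic varieties. This leads to two questions:
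\begin{itemize}
\item[(1)] Do the Morse theory of $f$ and the class $[\om]$ determine $\nu_f$ and the equivariant cohomology, without any knowledge of the action?
\item[(2)] What inequalities relate integrals of $f$ to its min-max values?
\end{itemize}

We answer the first question affirmatively and give sharp inequalities for the second. The data we use are the following.

\begin{defn}\label{maindef}
For a nonzero class $a\in H^*(M)$, define the {\bf min-max values}
\[
c_-(a)=\sup\{c:\ a|_{\{f<c\}}=0\}\,,\qquad c_+(a)=\inf\{c:\ a|_{\{f>c\}}=0\}\,,
\]
and put $c_\pm(0)=\mp\infty$. Let $(M_i,\om_i,f_i)$, $i=1,2$, have the same dimension. A {\bf Lefschetz map} is a degree-preserving linear map $\vp:H^*(M_1)\to H^*(M_2)$ such that $\vp([\om_1]a)=[\om_2]\vp(a)$. It is {\bf filtered} if $c_-(\vp a)\ge c_-(a)$ and $c_+(\vp a)\le c_+(a)$ for all $a$.
\end{defn}

A Lefschetz map is not assumed to respect cup products or Hodge structures. To relate the definition to \cite{CTT}, suppose that the Killing potential $f$ is Morse, and choose any Morse--Smale metric. All indices are even, so the Morse differential vanishes. Integration over unstable manifolds identifies $H^*(M)$ with the Morse cochains and multiplication by $[\om]$ with $c(\om)$. The classes vanishing on $\{f<c\}$ are spanned by the critical points with $f\ge c$. For regular $c$, their annihilator under the Poincar\'e pairing consists of the classes vanishing on $\{f>c\}$. So the cone Morse complex, the critical values and the Poincar\'e pairing supply all the data in Definition \ref{maindef}.

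Let $H_X^*(M)$ be the cohomology of the Cartan complex $(\Omega_X[u],\,d+u\iota_X)$, where $\Omega_X$ denotes the $X$-invariant forms and $\deg u=2$. When $X$ generates a circle action, this is the equivariant cohomology. Let $\tom=[\om+uf]\in H^2_X(M)$.

\begin{thm}\label{main}
Let $f_1,f_2$ be Killing potentials on closed connected K\"ahler manifolds $M_1,M_2$ of the same dimension. Suppose there is a filtered Lefschetz map $\vp:H^*(M_1)\to H^*(M_2)$ with $\vp(1)=1$. Then:
\begin{itemize}
\item[(A)] $\nu_{f_1}=\nu_{f_2}$.
\item[(B)] The map $\vp$ lifts to a map $\tilde\vp:H^*_{X_1}(M_1)\to H^*_{X_2}(M_2)$ that commutes with multiplication by $u$ and by $\tom$. If $f_1$ is a Morse function with distinct critical values, then $\tilde\vp$ and $\vp$ are ring homomorphisms.
\item[(C)] If $X_1,X_2$ generate circle actions, then at each common regular value, $\tilde\vp$ descends to a Lefschetz map between the cohomologies of the symplectic quotients.
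\end{itemize}
If $\vp$ is bijective, so are the maps in (B) and (C).
\end{thm}

Except in the last sentence of (B), there is no hypothesis on the critical sets. In particular, the Morse index need not increase with the critical value. Applying the theorem to a pull-back gives the topological invariance.

\begin{cor}\label{topinv}
Let $M_1,M_2$ be as above, and let $\mu_i:M_i\to\R^r$ be maps whose components are Killing potentials. If $h:M_2\to M_1$ is a continuous map with $\mu_1\circ h=\mu_2$ and $h^*[\om_1]=[\om_2]$, then
\[
(\mu_2)_*\,\om_2^n=\deg(h)\cdot(\mu_1)_*\,\om_1^n\,.
\]
In particular, suppose $r=1$, $h$ is a homeomorphism, and both functions are Morse with distinct critical values. Then the products of weights $\lambda_1\cdots\lambda_n$ agree at critical points of equal value.
\end{cor}

We shall prove Theorem \ref{main} by the Witten deformation, using all values of the parameter. Give forms the $L^2$ inner product of the measure $e^{tf}dv$, and let $G_t$ be the inner product on $H^*(M)$ obtained from harmonic representatives. Let $L$ be multiplication by $[\om]$, let $L^*$ be its $G_t$-adjoint, and let $N=k-n$ on $H^k(M)$. Then $\Phi=G_t^{-1}\dot G_t$ satisfies the finite-dimensional Toda equation
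\begin{align}\label{toda}
t^2\,\dot\Phi=[L,L^*]-N\,.
\end{align}
The function $f$ does not appear in this equation. Its min-max values give the boundary conditions at $t=\pm\infty$. We deduce from \eqref{toda} that the norm of a Lefschetz map is a log-convex function of $t$. For a filtered map this function is bounded, hence constant, and the map must then intertwine the two solutions.

For the second question, we use the convexity on a half-line. Recall that on a K\"ahler manifold the primitive cohomology of \cite{TTY} in degree $k\le n$ is isomorphic to the space of primitive classes, namely those $a\in H^k(M)$ with $L^{n-k+1}a=0$.

\begin{thm}\label{ineq}
\emph{(A)} Let $f$ be a Killing potential on $M$. Let $a\in H^{n-m}(M)$ be a nonzero primitive class with harmonic representative $\alpha$. Then
\begin{align}\label{string}
\frac1{m+1}\sum_{j=0}^m c_-(L^ja)\ \le\ \frac{\int_M f\,|\alpha|^2\,dv}{\int_M|\alpha|^2\,dv}\ \le\ \frac1{m+1}\sum_{j=0}^m c_+(L^ja)\,.
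\end{align}
For $a=1$, equality holds on one side if and only if $\nu_f$ is the Duistermaat--Heckman measure of $\sum c_j|z_j|^2/\sum|z_j|^2$ on $\CP^n$, where $c_0,\dots,c_n$ are the min-max values on that side.

\smallskip\noindent
\emph{(B)} Let $f_1,f_2$ be Killing potentials on $M_1,M_2$ of the same dimension. Let $h:M_2\to M_1$ be continuous, with $h^*[\om_1]=[\om_2]$ and $f_2\le f_1\circ h$, and suppose $h^*$ preserves the Hodge decomposition. Then
\[
\int_{M_2}e^{tf_2}\,dv\le\int_{M_1}e^{tf_1}\,dv\quad\text{for all }t\ge0\,,\qquad\text{and}\qquad \int_{M_2}f_2\,dv\le\int_{M_1}f_1\,dv\,.
\]
\end{thm}

The condition on Hodge decompositions is automatic when $f_1$ and $f_2$ are Morse, since all cohomology then has type $(p,p)$ by \cite{CL}.

Several ingredients come from earlier work. Sonner and Tong \cite{ST1,ST2} found by supersymmetry that the Berry connection of a K\"ahler sigma model with an isometry satisfies the Bogomolny equation; see also \cite{Wong}. Equation \eqref{toda} is the radial form of the Bogomolny equation, familiar from spherically symmetric monopoles \cite{WB}. We give a direct proof of it from the K\"ahler identities. The convexity argument is a one-dimensional version of the comparison of Hermitian metrics used by Donaldson \cite{Donaldson}, and by Jarvis for monopoles \cite{Jarvis}. Our contribution is to identify the boundary conditions with Morse-theoretic data and to derive the rigidity and comparison theorems above. The case $a=1$ of \eqref{string} is an analogue of Zhang's inequality of successive minima \cite{Zhang}. For projective manifolds with isolated fixed points it is closely related to Knutson's decomposition of $\nu_f$ into projected simplices.

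Finally, we stress that our results need an invariant K\"ahler metric. Example \ref{nonK} shows that \eqref{string} fails for general Hamiltonian circle actions, and we do not know whether Corollary \ref{topinv} extends to them.

\section{Witten deformation of the Hodge inner product}

In this section we define $G_t$, prove the Toda equation, and estimate $G_t$ for large $t$.

\subsection{Weighted harmonic forms}

For $t\in\R$, put
\[
\la\alpha,\beta\ra_t=\int_M(\alpha,\beta)\,e^{tf}\,dv\,,
\]
where $(\ ,\ )$ is the pointwise inner product. The adjoint of $d$ and the associated Laplacian are
\[
\delta_t=e^{-tf}d^*e^{tf}=d^*-t\,\iota_{\nabla f}\,,\qquad
\Delta_t=d\delta_t+\delta_td=\Delta-t\,\mathcal L_{\nabla f}\,.
\]
Multiplication by $e^{tf/2}$ identifies $\Delta_t$ with the Witten Laplacian of $f$ with parameter $-t/2$. We call the elements of $\ker\Delta_t$ \emph{$t$-harmonic}.

Let $\Pi_h,\Pi_e,\Pi_c$ be the orthogonal projections onto $\ker\Delta_t$, the image of $d$, and the image of $\delta_t$. If $R_t$ is the Green operator of $\Delta_t$, then
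\begin{align}\label{green}
\|\Pi_e\beta\|_t^2=\la R_t\delta_t\beta,\delta_t\beta\ra_t\,,\qquad
\|\Pi_c\beta\|_t^2=\la R_t\,d\beta,d\beta\ra_t\,.
\end{align}
Each class $a$ has a unique $t$-harmonic representative $\alpha_t$, which minimizes $\|\cdot\|_t$ in the class. It depends smoothly on $t$, because $\dim\ker\Delta_t$ is constant. We define
\[
G_t(a,b)=\la\alpha_t,\beta_t\ra_t\,,\qquad |a|_t^2=G_t(a,a)\,,\qquad \dot G_t(a,b)=G_t(\Phi a,b)\,.
\]
Classes of different degrees are orthogonal, and
\begin{align}\label{unit}
|1|_t^2=Z(t)\,,\qquad \Phi(1)=(\dot Z/Z)\cdot1\,.
\end{align}
We also write $L$ for $\om\w$ on forms, and $\Lambda$ for its pointwise adjoint. Then $[L,\Lambda]=N$. The $G_t$-adjoint of $L$ on cohomology is $L^*a=[\Pi_h\Lambda\alpha_t]$.

Let $\J$ act by $i^{p-q}$ on forms of type $(p,q)$. It is a real pointwise isometry that commutes with $L$ and $\Lambda$. Put $d^c=\J^{-1}d\J$. The vector field dual to $d^cf$ is $X$, and $\iota_X\om=-df$. The weighted adjoint of $d^c$ is therefore
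\[
\delta_t^c=\J^{-1}\delta_t\J=d^{c*}-t\,\iota_X\,,\qquad\text{and}\qquad[\delta^c_t,f]=-\iota_X\,.
\]
We use the K\"ahler identities in the form
\begin{align}\label{kahler}
[L,d^*]=d^c\,,\qquad[d,\Lambda]=d^{c*}\,,\qquad[\Lambda,d^{c*}]=0\,.
\end{align}
Since $f$ is a Killing potential, $\nabla f$ is real holomorphic, so $\mathcal L_{\nabla f}$ preserves types. Hence $\J$ commutes with $\Delta_t$, $R_t$ and $\Pi_h$. In particular, a $t$-harmonic form is annihilated by all four of $d,\delta_t,d^c,\delta^c_t$.

\begin{lemma}\label{key}
If $\alpha$ is $t$-harmonic, then
\begin{align*}
t^2\,\|\Pi_c(f\alpha)\|_t^2&=\|L\alpha\|_t^2-\|\Pi_hL\alpha\|_t^2\,,\\
t^2\,\|\Pi_e(f\alpha)\|_t^2&=\|\Lambda\alpha\|_t^2-\|\Pi_h\Lambda\alpha\|_t^2\,.
\end{align*}
\end{lemma}

\begin{proof}
Conjugating the first identity of \eqref{kahler} by $e^{tf}$ gives $[L,\delta_t]=d^c+t\,d^cf\w$. Using also the second identity, we find
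\[
\delta_t(L\alpha)=-t\,d^cf\w\alpha=-t\,d^c(f\alpha)\,,\qquad
d(\Lambda\alpha)=d^{c*}\alpha=t\,\iota_X\alpha=-t\,\delta_t^c(f\alpha)\,.
\]
The form $L\alpha$ is $d$-closed. The form $\Lambda\alpha$ is $\delta_t$-closed, by the adjoint of $[L,d]=0$. So \eqref{green} yields
\begin{align*}
\|L\alpha\|_t^2-\|\Pi_hL\alpha\|_t^2&=\|\Pi_eL\alpha\|_t^2=t^2\la R_t\,d^c(f\alpha),d^c(f\alpha)\ra_t=t^2\,\|\Pi_c(f\J\alpha)\|_t^2\,,\\
\|\Lambda\alpha\|_t^2-\|\Pi_h\Lambda\alpha\|_t^2&=\|\Pi_c\Lambda\alpha\|_t^2=t^2\la R_t\,\delta^c_t(f\alpha),\delta^c_t(f\alpha)\ra_t=t^2\,\|\Pi_e(f\J\alpha)\|_t^2\,.
\end{align*}
Now replace $\alpha$ by the $t$-harmonic form $\J^{-1}\alpha$. This does not change the left-hand sides.
\end{proof}

\subsection{The Toda equation}

\begin{prop}\label{todaprop}
If $f$ is a Killing potential, then \eqref{toda} holds for all $t\in\R$.
\end{prop}

\begin{proof}
Fix a class $a$ and write $\alpha=\alpha_t$. The derivative $\dot\alpha$ is exact. Differentiating $\la\alpha,d\eta\ra_t=0$ shows that $\dot\alpha+f\alpha$ is orthogonal to all exact forms. Hence $\dot\alpha=-\Pi_e(f\alpha)$.

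Since exact forms are orthogonal to $t$-harmonic ones, $\dot G_t(a,b)=\la f\alpha,\beta_t\ra_t$. Thus
\begin{align}\label{Phi}
\Phi a=[\Pi_h(f\alpha)]\,.
\end{align}
A second differentiation gives
\[
\ddot G_t(a,a)=\|f\alpha\|_t^2+2\la f\alpha,\dot\alpha\ra_t
=\|\Pi_h(f\alpha)\|_t^2+\|\Pi_c(f\alpha)\|_t^2-\|\Pi_e(f\alpha)\|_t^2\,.
\]
On the other hand, $\ddot G_t(a,b)=G_t(\dot\Phi a,b)+G_t(\Phi a,\Phi b)$. So $\dot\Phi$ is $G_t$-self-adjoint, and
\[
G_t(\dot\Phi a,a)=\|\Pi_c(f\alpha)\|_t^2-\|\Pi_e(f\alpha)\|_t^2\,.
\]
We apply Lemma \ref{key} and the identity $\|L\alpha\|_t^2-\|\Lambda\alpha\|_t^2=-\la N\alpha,\alpha\ra_t$ to obtain
\[
t^2\,G_t(\dot\Phi a,a)=|L^*a|_t^2-|La|_t^2-G_t(Na,a)\,.
\]
Both sides of \eqref{toda} are self-adjoint, and we have shown that their quadratic forms agree.
\end{proof}

\subsection{Growth for large $t$}

The next lemma holds for any smooth function $f$. Replacing $f$ by $-f$ changes $G_t$ to $G_{-t}$ and $c_+$ to $-c_-$, so it is enough to treat $t\ge0$.

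\begin{lemma}\label{growth}
Let $\epsilon>0$.
\begin{itemize}
\item[(i)] For each $a\ne0$ there is a constant $C$ with $|a|_t^2\le C\,e^{t(c_+(a)+\epsilon)}$ for all $t\ge0$.
\item[(ii)] Let $\ell$ be a linear functional on $H^*(M)$ that vanishes on every class with $c_+<c$. Then there is a constant $C$ with $\ell(a)^2\le C\,e^{-t(c-\epsilon)}\,|a|_t^2$ for all $a$ and all $t\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $c=c_+(a)$ and let $\beta$ represent $a$. We have $\beta=d\gamma$ on $\{f>c+\epsilon/3\}$. Let $\chi$ be a cutoff function equal to $0$ on $\{f\le c+\epsilon/2\}$ and to $1$ on $\{f\ge c+\epsilon\}$. Then $\beta-d(\chi\gamma)$ represents $a$ and is supported in $\{f\le c+\epsilon\}$. Its weighted norm bounds $|a|_t$.

(ii) Let $U=\{f>c-\epsilon\}$. The functional $\ell$ vanishes on the kernel of restriction to $U$. By Poincar\'e duality on $U$, this kernel is the annihilator of the image of $H_c^*(U)$ in $H^*(M)$. Hence $\ell(a)=\int_M\alpha_t\w\eta$ for a fixed closed form $\eta$ with compact support in $U$. The Cauchy--Schwarz inequality bounds $\ell(a)^2$ by a constant times $|a|_t^2\int_M|\eta|^2e^{-tf}dv$, which gives the claim.
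\end{proof}

\section{Relation between Morse data and the Duistermaat--Heckman measure}

\subsection{Convexity}

Call a finite-dimensional real vector space $V$ a \emph{Toda system} if it is equipped with fixed endomorphisms $L,N$ and a smooth family of inner products $G_t$, $t\in\R$, satisfying \eqref{toda}.

The tensor product of two Toda systems is a Toda system, because each of $\Phi,L,L^*,N$ acts on it as $A\otimes1+1\otimes A$ and this rule preserves commutators. Likewise the dual is a Toda system, with each operator acting by minus its transpose. Symmetric and exterior powers are Toda systems too, since they are subspaces of tensor powers preserved by all four operators.

\begin{lemma}\label{convex}
Let $v\neq0$ be a vector in a Toda system with $Lv=Nv=0$. Then $\log|v|_t^2$ is convex on $\R$. If $|v|_t$ is bounded, then $\Phi v=L^*v=0$ for all $t$.
\end{lemma}

\begin{proof}
Put $\sigma(t)=|v|_t^2$. By \eqref{toda}, for $t\ne0$,
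\begin{align}\label{second}
\dot\sigma=G_t(\Phi v,v)\,,\qquad
\ddot\sigma=|\Phi v|_t^2+G_t(\dot\Phi v,v)=|\Phi v|_t^2+t^{-2}\,|L^*v|_t^2\,.
\end{align}
So $\sigma\ddot\sigma\ge\dot\sigma^2$ by the Cauchy--Schwarz inequality. By continuity this also holds at $t=0$, and $\log\sigma$ is convex. A convex function on $\R$ that is bounded above is constant. In that case both terms on the right of \eqref{second} vanish for $t\ne0$, and the conclusion at $t=0$ follows by continuity.
\end{proof}

Now let $f_1,f_2$ be Killing potentials on $M_1,M_2$ of the same dimension, and write $H_i=H^*(M_i)$. By Proposition \ref{todaprop}, $\Hom(H_1,H_2)$ is a Toda system with the Hilbert--Schmidt inner product. Each operator $A\in\{\Phi,L,L^*,N\}$ acts on it by $\vp\mapsto A_2\vp-\vp A_1$. The Lefschetz maps are exactly the vectors annihilated by $L$ and $N$.

Let $\|\vp\|_t$ denote the operator norm of $\vp$ for the inner products $G_t$.

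\begin{prop}\label{schwarz}
Let $\vp\ne0$ be a Lefschetz map, and put
\[
\kappa=\max\{c_+(\vp a)-c_+(a):\ \vp a\ne0\}\,.
\]
Then $\log\|\vp\|_t$ is convex on $\R$, and
\[
\|\vp\|_t^2\le e^{\kappa t}\,\|\vp\|_0^2\qquad\text{for all }t\ge0\,.
\]
\end{prop}

\begin{proof}
The map $\Sym^k\vp$ is annihilated by $L$ and $N$ in the Toda system $\Hom(\Sym^kH_1,\Sym^kH_2)$. By Lemma \ref{convex}, its squared Hilbert--Schmidt norm $\sigma_k(t)$ is log-convex. The singular values of $\Sym^k\vp$ are the monomials of degree $k$ in those of $\vp$, so
\[
\|\vp\|_t^{2k}\le\sigma_k(t)\le\dim(\Sym^kH_1)\,\|\vp\|_t^{2k}\,.
\]
The dimension grows polynomially in $k$. Hence $\log\|\vp\|_t^2=\lim_k\frac1k\log\sigma_k(t)$ is convex.

The sets $\{a:c_+(a)\le c\}$ form a finite flag of subspaces; in particular the maximum defining $\kappa$ exists. Choose a basis $e_j$ of $H_1$ adapted to this flag, with dual basis $\ell_j$. Then $\ell_j$ vanishes on all classes with $c_+<c_+(e_j)$, and $c_+(\vp e_j)\le c_+(e_j)+\kappa$. Lemma \ref{growth} gives, for $t\ge0$,
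\[
|\vp a|_t\le\sum_j|\ell_j(a)|\,|\vp e_j|_t\le C_\epsilon\,e^{t(\kappa+2\epsilon)/2}\,|a|_t\,.
\]
So the convex function $\log\|\vp\|_t^2$ has asymptotic slope at most $\kappa$ as $t\to+\infty$. All its slopes are then at most $\kappa$.
\end{proof}

\subsection{Topological invariance}

\begin{proof}[Proof of Theorem \ref{main}(A)]
Since $\vp$ is filtered, Proposition \ref{schwarz} applies with $\kappa\le0$ both to $(f_1,f_2)$ and to $(-f_1,-f_2)$. Hence $\|\vp\|_t\le\|\vp\|_0$ for all $t\in\R$, and the Hilbert--Schmidt norm of $\vp$ is bounded as well. Lemma \ref{convex} now gives
\begin{align}\label{parallel}
\Phi_2\,\vp=\vp\,\Phi_1\,,\qquad L_2^*\,\vp=\vp\,L_1^*\qquad\text{for all }t\,.
\end{align}
Apply the first identity to the class $1$. By \eqref{unit}, $\dot Z_1/Z_1=\dot Z_2/Z_2$. As $Z_1(0)=Z_2(0)=1$, we get $Z_1=Z_2$. A compactly supported measure is determined by its Laplace transform, so $\nu_{f_1}=\nu_{f_2}$.
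\end{proof}

\begin{proof}[Proof of Corollary \ref{topinv}]
For $\xi\in\R^r$, let $f_i=\xi\cdot\mu_i$. The map $h$ sends $\{f_2<c\}$ into $\{f_1<c\}$ and $\{f_2>c\}$ into $\{f_1>c\}$. So $h^*$ is a filtered Lefschetz map, and
\[
\int_{M_1}e^{\xi\cdot\mu_1}\,dv=\int_{M_2}e^{\xi\cdot\mu_2}\,dv\qquad\text{for all }\xi\,.
\]
The normalized push-forward measures therefore agree, and $\int\om_2^n=\deg(h)\int\om_1^n$. For a homeomorphism the degree is $1$, since it is positive. The last assertion follows by comparing coefficients of the exponentials in \eqref{DHformula}.
\end{proof}

\subsection{Equivariant cohomology and symplectic quotients}

The operators in \eqref{parallel} also describe the equivariant cohomology. The reason is that for $t\neq0$, each $t$-harmonic form has an explicit equivariant extension. (For canonical extensions of a different kind, see \cite{LS}.)

\begin{prop}\label{lax}
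Fix $t\ne0$. The formula $E(a)=[e^{-u\Lambda/t}\alpha_t]$ defines a degree-preserving isomorphism of $\R[u]$-modules $E:H^*(M)[u]\to H_X^*(M)$, which reduces to the identity at $u=0$. Moreover,
\begin{align}\label{laxeq}
E^{-1}\,\tom\,E=L+u\Big(\Phi-\frac Nt\Big)-\frac{u^2}{t^2}\,L^*\,.
\end{align}
\end{prop}

\begin{proof}
The closure of the flow of $X$ is a torus of isometries preserving $f$ and $\om$. So $\Omega_X$ computes the de Rham cohomology and contains the $t$-harmonic forms.

Put $s=u/t$. By \eqref{kahler} and $[\Lambda,\iota_X]=0$,
\[
(d+u\iota_X)\,e^{-s\Lambda}=e^{-s\Lambda}\,(d-s\,d^{c*}+u\iota_X)=e^{-s\Lambda}\,(d-s\,\delta_t^c)\,.
\]
Thus $e^{-s\Lambda}$ is an isomorphism from $(\Omega_X[u],\,d-s\delta^c_t)$ to the Cartan complex. The inclusion of $(\ker\Delta_t)[u]$, with zero differential, into $(\Omega_X[u],\,d-s\delta_t^c)$ is a chain map. It is a quasi-isomorphism modulo $u$. By the five lemma and induction on the degree, it is a quasi-isomorphism. This proves the first assertion.

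The projection $\Pi_h$ annihilates the images of $d$ and $\delta^c_t$. So it is a chain map, and it induces the inverse of the inclusion on cohomology. From $[L,\Lambda]=N$ and $[\Lambda,N]=2\Lambda$, we have
\[
e^{s\Lambda}\,(L+uf)\,e^{-s\Lambda}=L-sN-s^2\Lambda+uf\,.
\]
Applying this operator to $\alpha_t$, projecting by $\Pi_h$, and using \eqref{Phi} gives \eqref{laxeq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(B) and (C)]
Take $t=1$ and put $\tilde\vp=E_2\,\vp\,E_1^{-1}$. This is an $\R[u]$-linear lift of $\vp$ with $\tilde\vp(1)=1$, and it is bijective if $\vp$ is. It commutes with $\tom$ by \eqref{parallel} and \eqref{laxeq}.

Suppose $f_1$ is Morse, with $q$ critical points and distinct critical values. All indices are even, so $H^*_{X_1}(M_1)$ is free of rank $q$. Evaluation at the critical points gives a Vandermonde matrix, which shows that $1,\tom_1,\dots,\tom_1^{q-1}$ are independent over $\R(u)$. Hence $\tom_1$ generates $H^*_{X_1}(M_1)\otimes_{\R[u]}\R(u)$ as an algebra. The map $\tilde\vp$ sends $P(\tom_1)$ to $P(\tom_2)$ for every polynomial $P$, so it is multiplicative over $\R(u)$. Both equivariant cohomologies are free over $\R[u]$, so $\tilde\vp$ is a ring homomorphism. Setting $u=0$ shows the same for $\vp$.

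For (C), we recall three facts about a Hamiltonian circle action and a regular value $c$ \cite{Kirwan,TW}:
\begin{itemize}
\item[(i)] Restriction of $H^*_X(M)$ to the fixed set is injective.
\item[(ii)] The Kirwan map from $H_X^*(M)$ to the cohomology of the quotient is surjective, and it sends $\tom-cu$ to the reduced symplectic class.
\item[(iii)] Its kernel is $K_+\oplus K_-$, where $K_\pm$ consists of the classes vanishing on every fixed component with $\pm(f-c)>0$.
\end{itemize}
On a fixed component $F$, the class $\tom-\lambda u$ is nilpotent if $\lambda=f(F)$, and it is not a zero divisor otherwise. By (i), a class therefore lies in $K_+$ exactly when it is annihilated by a product of factors $\tom-\lambda u$ with all $\lambda<c$. The same holds for $K_-$ with all $\lambda>c$. Hence $\tilde\vp$ preserves $K_\pm$, and so does its inverse when it exists. The claim follows from (ii) and (iii).
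\end{proof}

\subsection{Morse-type inequalities}

\begin{proof}[Proof of Theorem \ref{ineq}]
(A) In the Toda system $\bigwedge^{m+1}H^*(M)$, consider
\[
v=a\w La\w\cdots\w L^ma\,.
\]
It is nonzero by the hard Lefschetz theorem. We have $Lv=0$ because $L^{m+1}a=0$, and $Nv=0$ because $\sum_{j=0}^m(2j-m)=0$. The factors are mutually orthogonal, so by Lemma \ref{convex} the function
\[
S(t)=\sum_{j=0}^m\log\frac{|L^ja|_t^2}{|L^ja|_0^2}
\]
is convex. By Lemma \ref{growth}(i), its asymptotic slope at $+\infty$ is at most $\sum_jc_+(L^ja)$. Therefore
\begin{align}\label{sandwich}
t\,\dot S(0)\le S(t)\le t\sum_{j=0}^mc_+(L^ja)\,,\qquad t\ge0\,.
\end{align}
At $t=0$ the harmonic representative of $L^ja$ is $L^j\alpha$. Since $\alpha$ is pointwise primitive, $|L^j\alpha|^2$ is a constant multiple of $|\alpha|^2$. Hence
\[
\dot S(0)=(m+1)\,\frac{\int_Mf|\alpha|^2\,dv}{\int_M|\alpha|^2\,dv}\,.
\]
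This proves the upper bound in \eqref{string}. The lower bound follows on replacing $f$ by $-f$.

Suppose now that $a=1$ and that the upper bound is an equality. Put $c_j=c_+([\om]^{n-j})$, so that $c_0\le\dots\le c_n$. Let $f_0=\sum c_j|z_j|^2/\sum|z_j|^2$ on $\CP^n$, with the Fubini--Study form $\om_0$. The set $\{f_0>c\}$ retracts onto the linear subspace spanned by the coordinates with $c_j>c$. Hence $c_+([\om_0]^j)=c_{n-j}=c_+([\om]^j)$.

The Lefschetz map $[\om_0]^j\mapsto[\om]^j$ thus has $\kappa=0$. It is isometric at $t=0$, since the pointwise norm of $\om^j$ depends only on $n$ and $j$. By Proposition \ref{schwarz},
\[
r_j(t):=\frac{|[\om]^j|_t^2}{|[\om_0]^j|_t^2}\le1\,,\qquad t\ge0\,.
\]
Let $S_0$ be the function $S$ for $\CP^n$. By \eqref{sandwich} and the assumed equality, $S(t)\ge t\sum c_j\ge S_0(t)$. This says that $\prod_jr_j(t)\ge1$. So every $r_j(t)$ equals $1$, and the case $j=0$ gives $\nu_f=\nu_{f_0}$.

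Conversely, the Duistermaat--Heckman measure of $f_0$ is the image of the uniform measure on the standard simplex under $x\mapsto\sum c_jx_j$. Its mean is $\frac1{n+1}\sum c_j$. Equality in the lower bound is treated by replacing $f$ with $-f$.

(B) The map $h$ sends $\{f_2>c\}$ into $\{f_1>c\}$, so the Lefschetz map $h^*$ has $\kappa\le0$. By the Hodge--Riemann relations, $G_0$ is determined by $L$, the Hodge decomposition, and the normalized pairing $\int ab\big/\!\int\om^n$. The map $h^*$ preserves all three, so $\|h^*\|_0=1$. Proposition \ref{schwarz}, applied to the class $1$, gives $Z_2(t)\le Z_1(t)$ for $t\ge0$. Differentiating at $t=0$ gives the inequality of means.
\end{proof}

\section{Examples}

We first check the formulas in the simplest case.

\begin{ex}
On $\CP^1$, let $f$ be the height function with range $[-\frac12,\frac12]$. Then $Z(t)=\frac2t\sinh\frac t2$. The $t$-harmonic representative of $[\om]$ is $e^{-tf}\om/Z(t)$, so $|1|_t^2=Z$ and $|[\om]|_t^2=1/Z$. Equation \eqref{toda} becomes
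\[
t^2(\log Z)''=1-Z^{-2}\,,
\]
which is readily verified. In the basis $1,[\om]$ and at $u=1$, the operator \eqref{laxeq} is
\[
\begin{pmatrix}\frac12\coth\frac t2&-\frac14\sinh^{-2}\frac t2\\[4pt] 1&-\frac12\coth\frac t2\end{pmatrix}.
\]
Its eigenvalues are $\pm\frac12$ for every $t\neq 0$. These are the critical values of $f$.
\end{ex}

The next example shows that $\nu_f$ is in general a nonlinear function of the Morse data, and that positivity is needed to single it out.

\begin{ex}
Let $M$ be a Hirzebruch surface, and let $f$ be a Morse Killing potential with critical points $p_0,\dots,p_3$ at the levels $0<x<y<1$. Put $k_j=4\pi^2/\lambda_1(p_j)\lambda_2(p_j)$, so that $k_1,k_2<0$. The localization formula \cite{AB} gives $\sum k_j=\sum k_jf(p_j)=0$. So $\nu_f$ is determined by the one number
\[
\rho=x\,k_1/k_2>0\,.
\]

The classes in $H^2(M)$ with $c_-\ge y$ form a line. It is spanned by a class $D$ whose equivariant extension has the values $(0,0,-u/k_2,u/k_3)$ at the four points. Localization gives
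\[
\int D\,\om=1-y\,,\qquad
\int D^2=\frac{1-y-\rho}{|k_2|\,(\rho+y)}\,,\qquad
\int\om^2=|k_2|\,\big((1-x)\rho+y(1-y)\big)\,.
\]
The ratio $I=\int D^2\int\om^2\big/\big(\int D\om\big)^2$ is an invariant of the Morse data and the Poincar\'e pairing. It satisfies
\[
(1-y-\rho)\,\big((1-x)\rho+y(1-y)\big)=I\,(1-y)^2\,(\rho+y)\,.
\]
This is a quadratic equation for $\rho$, and the product of its roots is $-y(1-y)^2(1-I)/(1-x)$. The Hodge index theorem gives $I<1$. So exactly one root is positive, in agreement with Theorem \ref{main}.
\end{ex}

Finally, we consider a symplectic manifold with no invariant K\"ahler structure. The construction is that of Karshon \cite{Karshon}.

\begin{ex}\label{nonK}
On $T^4$, let $\eta_1=dx_1\w dx_2+dx_3\w dx_4$ and $\eta_2=dx_1\w dx_3+dx_4\w dx_2$. Let $P\to T^4$ be a circle bundle with a connection form $\theta$ such that $d\theta=\eta_1$. For $\epsilon>0$, the form
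\[
\om=d\big((s-\tfrac45)\,\theta\big)+\epsilon\,\eta_2
\]
is symplectic on $P\times\R$, and the circle action is Hamiltonian with moment map $f=s$. Symplectic cutting at $s=0$ and $s=1$ gives a closed six-manifold $M$.

The minimum of $f$ is a symplectic $T^4$, so $c_-([\om]^j)=0$ for $j\le2$. Also $c_-([\om]^3)=1$. The lower bound in \eqref{string} for $a=1$ would thus be $\frac14$. However, the density of $\nu_f$ on $[0,1]$ is proportional to $(s-\frac45)^2+\epsilon^2$. As $\epsilon\to0$, its mean tends to
\[
\frac{11/300}{13/75}=\frac{11}{52}<\frac14\,.
\]
So Theorem \ref{ineq}(A) fails for $M$ when $\epsilon$ is small.
\end{ex}

\section{Discussion}

The proof of Theorem \ref{main} applies in every degree. If a filtered Lefschetz map is isometric for the ordinary Hodge inner products, then by \eqref{parallel} it is isometric for $G_t$ for all $t$. So the norms of all the Witten-deformed harmonic forms, at every value of the parameter, are determined by $G_0$, the operator $L$ and the min-max values. The integral $Z(t)$ is the degree zero case.

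The K\"ahler hypothesis enters the Toda equation through Lemma \ref{key}, where we used that $\Delta_t$ commutes with $\J$. Example \ref{nonK} shows that there is no substitute for this on a general symplectic manifold. That example has four-dimensional fixed components, and it is natural to ask whether Corollary \ref{topinv} and Theorem \ref{ineq}(B) hold for all Hamiltonian circle actions with isolated fixed points. Our method would require a positive definite solution of \eqref{toda}. At $t=0$ such a solution gives $[L,L^*]=N$, and hence the hard Lefschetz property. Whether isolated fixed points force that property is a question of Karshon (see \cite{Cho} for its current status), which we have not been able to settle.

\end{document}
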